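\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\JJ}{\mathbb J}
\newcommand{\ii}{\mathrm i}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fj}{\mathfrak j}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Lodd}{\mathfrak L_{\mathit{can}}^{\mathit{odd}}}
\newcommand{\Lev}{\mathfrak L_{\mathit{can}}^{\mathit{ev}}}
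\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bla}{\langle\!\langle}
\newcommand{\bra}{\rangle\!\rangle}
\newcommand{\blq}{[\![}
\newcommand{\brq}{]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Local Classification of Generalized Contact Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify germs of generalized contact bundles, at arbitrary points, by holomorphic data. Around a point in a contact leaf, a generalized contact bundle is isomorphic to the product of a contact manifold and a homogeneous holomorphic Poisson manifold. Around a point in a locally conformal symplectic leaf, it is isomorphic to the product of a symplectic manifold and the circle bundle of a holomorphic Jacobi manifold. In both cases we determine exactly when two models are isomorphic. This identifies the transverse factors in the splitting theorems of Schnitzer and Vitagliano, and removes the regularity hypothesis from their normal forms. As an application we list all germs in dimension three.
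\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Generalized contact bundles were defined by Vitagliano and Wade \cite{VW1}, after work of Iglesias-Ponte and Wade \cite{IW}, as a counterpart in odd dimensions of the generalized complex manifolds of Hitchin \cite{H} and Gualtieri \cite{G}. A generalized contact bundle has an underlying Jacobi structure. Its base is therefore partitioned into characteristic leaves, which are contact when their dimension is odd and locally conformal symplectic (lcs) when it is even. A point is \emph{regular} if all nearby leaves have the same dimension.

In even dimensions the local theory was completed in four steps: a normal form at regular points \cite{G}, a splitting theorem at all points \cite{AB}, Bailey's theorem that the transverse factor is holomorphic Poisson \cite{Ba}, and the theorem of Bailey and Gualtieri that this holomorphic Poisson germ is unique \cite{BG1}. In odd dimensions, Schnitzer and Vitagliano \cite{SV} carried out the first two steps. They split off a contact or a symplectic factor at every point, and they identified the remaining factor at regular points. Schnitzer then obtained normal forms around more general transversals \cite{S2}, and studied the case where the Jacobi tensor has constant rank \cite{S1}. To our knowledge, the transverse factor at a general point has not been determined. On the other hand, Vitagliano and Wade \cite{VW2} showed that a holomorphic Jacobi manifold induces a generalized contact structure on a circle bundle over it, and they asked whether results on holomorphic Poisson manifolds, Bailey's among them, extend to Jacobi geometry.

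This paper carries out the two remaining steps. Here are informal statements of the main results. The precise ones are Theorems \ref{thm:A} and \ref{thm:B}. Isomorphisms always include $B$-field transformations, and products are the flat products of \cite{SV}.

\begin{theorem*}[\textbf{A}]
Let $x_0$ be a point in a $(2d+1)$-dimensional leaf of a generalized contact bundle over a $(2n+2d+1)$-dimensional manifold. The germ at $x_0$ is isomorphic to the product of the standard contact space $\R^{2d+1}$ and $(\CC^n,\Pi,H)$, where $\Pi$ is a holomorphic Poisson structure, $H$ is a holomorphic vector field with $\Lie_H\Pi=-\Pi$, and both vanish at $0$. The pair $(\Pi,H)$, up to biholomorphisms and up to adding a holomorphic Hamiltonian vector field to $H$, is a complete invariant.
\end{theorem*}

\begin{theorem*}[\textbf{B}]
Let $x_0$ be a point in a $2d$-dimensional leaf of a generalized contact bundle over a $(2n+2d+1)$-dimensional manifold. The germ at $x_0$ is isomorphic to the product of the standard symplectic space $\R^{2d}$ and the cylinder $\R\times\CC^n$, with the structure induced by a holomorphic Jacobi pair on $\CC^n$ vanishing at $0$. This pair, up to biholomorphisms and up to holomorphic conformal factors that are real at $0$, is a complete invariant.
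\end{theorem*}

In particular, every generalized contact bundle is locally isomorphic to a real analytic one. The regular points are those where the holomorphic data vanish identically, and there we recover Theorems (C) and (D) of \cite{SV}. We draw two further consequences. The first says exactly when the construction of \cite{VW2} accounts for the whole local structure.

\begin{theorem*}[\textbf{C}]
For a generalized contact bundle over a connected manifold, exactly one of the following holds.
\begin{enumerate}
\item All leaves have dimension $0$ or $3$ modulo $4$, and every germ is induced by a holomorphic Jacobi manifold.
\item All leaves have dimension $1$ or $2$ modulo $4$, and every germ is the product of a homogeneous holomorphic Poisson manifold and the contact line.
\end{enumerate}
\end{theorem*}

\begin{theorem*}[\textbf{D}]
In dimension three, the germs of generalized contact bundles are those in the explicit list of Theorem \ref{thm:D}. They have continuous moduli at points in leaves of dimension $0$ and $1$.
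\end{theorem*}

A generalized contact bundle has a \emph{homogenization}, which is a generalized complex manifold with an Euler vector field. We apply Bailey's theorem to it. That theorem does not see the Euler vector field, and two difficulties result. First, the Euler vector field carries invariants of its own: uncountably many different three-dimensional germs have isomorphic generalized complex germs as homogenizations. Second, the direct homogeneous analogue of Bailey's theorem is false. The structure induced on a given transversal to a contact leaf need not be holomorphic, so in Theorem (A) the transversal has to be chosen. The example showing this also answers, in the negative, a question in \cite[Section 2.2]{SV}.

We deal with the Euler vector field by encoding it in a cohomological object, its \emph{Liouville class}. A Moser argument shows that no information is lost, and the Dolbeault lemma gives a holomorphic representative. For uniqueness we need a version of the Bailey--Gualtieri theorem that keeps track of Liouville classes and allows complex gauge transformations. Our proof of it does not use the Nash--Moser argument of \cite{BG1}. It combines two known constructions: symplectic realizations from sprays \cite{CM,FM,BX}, and the deformation of the symplectic form of a realization by a gauge transformation \cite{BR,BG2,BGZ}.

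Section \ref{sec:prel} fixes notation and recalls homogenization. Section \ref{sec:Liouville} introduces Liouville classes. In Section \ref{sec:transverse} we attach a transverse holomorphic structure to a germ and prove that it is a complete invariant. Theorems (A) and (B) are proved in Section \ref{sec:normal}, and Theorems (C) and (D) in Section \ref{sec:appl}. Appendix \ref{app} contains the counterexample. Basic facts about Lie algebroids and Dirac structures are used freely, and can be found in \cite{G,Me,BLM}.

\section{Preliminaries}\label{sec:prel}

Smooth means $C^\infty$. Unless we say otherwise, all objects are germs at a base point, and maps preserve base points. The base point of a vector space is $0$. Repeated indices are summed.

\subsection{Complex Dirac structures}

Let $(P,p)$ be a pointed manifold. The bundle $\mathbb TP=TP\oplus T^*P$ and its complexification carry the pairing and the bracket
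\[
\bla (X,\eta),(Y,\xi)\bra=\eta(Y)+\xi(X),\qquad
\blq (X,\eta),(Y,\xi)\brq=([X,Y],\Lie_X\xi-\iota_Yd\eta).
\]
We write $df$ for the section $(0,df)$, and $\ad_v=\blq v,-\brq$. Each $\ad_v$ is a derivation of the pairing and of the bracket. Moreover $\ad_{df}=0$ and $\blq a,b\brq+\blq b,a\brq=d\bla a,b\bra$.

A \emph{complex Dirac structure} is a maximal isotropic involutive subbundle $\fG\subset\mathbb TP\otimes\CC$. It is a complex Lie algebroid, with anchor $\rho(X,\eta)=X$ and differential $d_\fG$. It carries the $2$-form
\[
\varepsilon\in\Gamma(\wedge^2\fG^*),\qquad \varepsilon((X,\eta),(Y,\xi))=\eta(Y),
\]
which descends pointwise to $\rho(\fG)$. We use two standard operations.
\begin{itemize}
\item[$\triangleright$] For a closed complex $2$-form $F$, put $e^F(X,\eta)=(X,\eta+\iota_XF)$ and $\fG^F=e^F\fG$. Then $e^F:\fG\to\fG^F$ is a Lie algebroid isomorphism, and it pulls $\varepsilon$ back to $\varepsilon+\rho^*F$.
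\item[$\triangleright$] A map $f:Q\to P$ is \emph{transverse} to $\fG$ if $\im df\otimes\CC+\rho(\fG)=TP\otimes\CC$. In this case the backward image $f^!\fG=\{(X,f^*\eta):(f_*X,\eta)\in\fG\}$ is a complex Dirac structure. The rule $(X,f^*\eta)\mapsto(f_*X,\eta)$ is a well defined Lie algebroid morphism $f^!\fG\to\fG$, and it pulls $\varepsilon$ back to $\varepsilon$.
\end{itemize}
If $f$ and $f\circ g$ are transverse to $\fG$, then $g$ is transverse to $f^!\fG$ and $g^!f^!\fG=(f\circ g)^!\fG$. Also $f^!(\fG^F)=(f^!\fG)^{f^*F}$. These identities are compatible with the morphisms above.

\begin{lemma}\label{lem:flow}
Let $v_\tau=(W_\tau,\beta_\tau)$, $\tau\in[0,1]$, be a smooth family of sections of $\mathbb TP\otimes\CC$, with $W_\tau$ real and $W_\tau(p)=0$. Let $\phi_\tau$ be the flow of $W_\tau$, and put
\[
\Omega_\tau=\int_0^\tau\phi_\sigma^*d\beta_\sigma\,d\sigma,\qquad U_\tau=e^{-\Omega_\tau}\circ\phi_\tau^* .
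\]
Then $\frac{d}{d\tau}U_\tau=U_\tau\circ\ad_{v_\tau}$ on sections. If every $\ad_{v_\tau}$ preserves $\Gamma(\fG)$, then $\phi_\tau^!\fG=\fG^{\Omega_\tau}$.
\end{lemma}

\begin{proof}
The first claim follows by differentiating $U_\tau(X,\eta)=(\phi_\tau^*X,\phi_\tau^*\eta-\iota_{\phi_\tau^*X}\Omega_\tau)$. Let $a_j$ be a frame of $\fG$, with $\ad_{v_\tau}a_j=C^l_{j,\tau}a_l$. At each point, the vectors $U_\tau a_j$ solve the linear system $\frac{d}{d\tau}U_\tau a_j=(\phi_\tau^*C^l_{j,\tau})U_\tau a_l$. So their span does not depend on $\tau$, which is the second claim.
\end{proof}

\subsection{Generalized complex and holomorphic Poisson structures}\label{subsec:gc}

A complex Dirac structure is \emph{generalized complex} if $\fG\cap\overline\fG=0$. This is an open condition. It holds at a point if and only if $\rho(\fG)+\overline{\rho(\fG)}=TP\otimes\CC$ and $\operatorname{Im}\varepsilon$ is non-degenerate on $\rho(\fG)\cap TP$ at that point \cite{G}. In this case $\fG$ is the $+\ii$-eigenbundle of a real skew-symmetric endomorphism $\JJ$ of $\mathbb TP$. The component $\pi^\sharp:T^*P\to TP$ of $\JJ$ is a Poisson structure, and $\im\pi^\sharp=\rho(\fG)\cap TP$.

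An \emph{isomorphism} from $(P,p,\fG)$ to $(P',p',\fG')$ is a pair $(\phi,B)$, consisting of a diffeomorphism and a \emph{real} closed $2$-form on $P$, such that $\fG=(\phi^!\fG')^B$. It acts on sections by $U=e^B\circ\phi^*$.

Let $\Pi$ be a holomorphic Poisson structure on $\CC^m$, and write $\Pi^\sharp\alpha=\Pi(\alpha,-)$. Following the conventions of \cite{Ba}, we attach to it the generalized complex structure
\[
\fG_\Pi=T^{0,1}\oplus\{(\Pi^\sharp\alpha,\alpha):\alpha\text{ is a covector of type }(1,0)\}.
\]
(In \cite{SV} complex manifolds appear with the conjugate convention.) Assume that $\Pi(0)=0$. Let $q:P\to\CC^m$ be a smooth submersion and $F$ a closed complex $2$-form. The anchor of $(q^!\fG_\Pi)^F$ has image $(dq)^{-1}(T^{0,1}\oplus\im\Pi^\sharp)$. Hence $(q^!\fG_\Pi)^F$ is generalized complex if and only if $\operatorname{Im}F$ is non-degenerate on $\ker d_pq$. In that case
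\begin{equation}\label{eq:image}
\im\pi^\sharp\otimes\CC=(dq)^{-1}\big(\im\Pi^\sharp\oplus\overline{\im\Pi^\sharp}\big),
\quad\text{and so}\quad \im\pi^\sharp_p=\ker d_pq .
\end{equation}

The following theorem is due to Bailey \cite{Ba}, building on \cite{AB}. It is stated in this form in \cite[Theorem 1.1]{BG1}.

\begin{theorem}[Bailey]\label{thm:Bailey}
Let $\fG$ be a generalized complex structure on $(P,p)$, with $\rank\pi_p=2k$ and $\dim P=2m+2k$. There is a holomorphic Poisson structure $\Pi$ on $\CC^m$, with $\Pi(0)=0$, such that $\fG$ is isomorphic to the product
\[
(\pr^!\fG_\Pi)^{\ii\Omega_{\mathit{can}}}\quad\text{on }\CC^m\times\R^{2k}.
\]
Here $\pr$ is the projection onto $\CC^m$ and $\Omega_{\mathit{can}}$ is the standard symplectic form on $\R^{2k}$.
\end{theorem}

\subsection{Generalized contact bundles and their homogenization}\label{subsec:hom}

Let $L\to M$ be a real line bundle. We use the notation of \cite{SV}. Thus $DL$ is the gauge algebroid, $\mathbf 1$ is the identity derivation, $\mathbb DL=DL\oplus J^1L$ is the omni-Lie algebroid, and $d_D$ is the differential on Atiyah forms, that is, on $L$-valued forms on $DL$. A complex \emph{Dirac-Jacobi structure} is a maximal isotropic involutive subbundle $\fL\subset\mathbb DL\otimes\CC$. It is a \emph{generalized contact structure} if $\fL\cap\overline\fL=0$. An \emph{isomorphism} is a line bundle isomorphism followed by the $B$-field transformation of a real closed Atiyah $2$-form.

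We recall the homogenization dictionary \cite{VW1,VW3}. Let $\widetilde M=L^*\smallsetminus0$, let $R_r$ be multiplication by $r\in\R^\times$, and let $\cE$ be the Euler vector field. Sections of $\mathbb DL$ correspond to sections $(X,\eta)$ of $\mathbb T\widetilde M$ with $R_r^*X=X$ and $R_r^*\eta=r\eta$. Atiyah forms correspond to forms $\omega$ with $R_r^*\omega=r\omega$. The correspondence respects brackets, pairings, differentials and backward images.

Fix $x_0\in M$ and a point $p\in\widetilde M$ over it. A trivialization of $L$ gives coordinates $(x,t)$ near $p$, in which $\cE=\partial_t$, and we can choose it so that $p=(x_0,0)$. If $\fj$ is the first jet of the trivializing section, the dictionary reads
\begin{equation}\label{eq:dict}
(X+f\mathbf 1,\ \eta+g\,\fj)\longleftrightarrow(X+f\partial_t,\ e^t(\eta+g\,dt)).
\end{equation}

A Dirac-Jacobi structure $\fL$ thus gives a Dirac structure $\widetilde\fL$ on $\widetilde M$, its \emph{homogenization}, and
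\begin{equation}\label{eq:scale}
R_r^!\widetilde\fL=\{(X,r\eta):(X,\eta)\in\widetilde\fL\}.
\end{equation}
The structure $\fL$ is generalized contact exactly when $\widetilde\fL$ is generalized complex. Its Jacobi structure then corresponds to the Poisson structure $\pi$ of $\widetilde\fL$. The tangent space of the characteristic leaf through $x_0$ is the projection of $\im\pi_p^\sharp$ to $T_{x_0}M$.

Define an operator on sections of $\mathbb T\widetilde M\otimes\CC$ by $\cD_\cE(X,\eta)=([\cE,X],\Lie_\cE\eta-\eta)$.

\begin{lemma}\label{lem:descent}
\quad
\begin{enumerate}
\item A generalized complex germ $\fG$ at $p$ is the homogenization of a generalized contact germ at $x_0$ if and only if $\cD_\cE$ preserves $\Gamma(\fG)$. The latter germ is unique.
\item An isomorphism $(\phi,B)$ from $(\widetilde M,p,\widetilde\fL)$ to $(\widetilde M',p',\widetilde\fL')$ is the homogenization of an isomorphism of generalized contact germs if and only if $U\cD_{\cE'}U^{-1}=\cD_\cE$.
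\end{enumerate}
\end{lemma}

\begin{proof}
The sections killed by $\cD_\cE$ are those on the right hand side of \eqref{eq:dict}. If $\cD_\cE$ preserves $\Gamma(\fG)$, a frame of $\fG$ along $t=0$ extends to a frame of such sections, by solving a linear ODE in $t$. The converse is clear, and this proves (1). For (2), put $Z=\phi^*\cE'$. Then
\[
U\cD_{\cE'}U^{-1}(X,\eta)=\big([Z,X],\ \Lie_Z\eta-\eta+\iota_X(B-\Lie_ZB)\big).
\]
So the condition is that $Z=\cE$ and $\Lie_\cE B=B$. The first equation says that $\phi(x,t)=(\phi_0(x),t+\gamma(x))$, that is, $\phi$ comes from a line bundle isomorphism. The second says that $B$ comes from an Atiyah form.
\end{proof}

We need only two instances of the flat product $\times^!$. Let $\Lodd$ and $\Lev$ be the graphs of $\ii\,d_D\theta$, where respectively
\[
\theta=du-y_jdx^j\ \text{ on }\R^{2d+1},\qquad\text{and}\qquad \theta=-y_jdx^j\ \text{ on }\R^{2d}.
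\]
They encode the standard contact and symplectic structures \cite[Section 4]{SV}. Let $\fL_N$ be a complex Dirac-Jacobi structure on the trivial line bundle over $N$. The products $\fL_N\times^!\Lodd$ and $\fL_N\times^!\Lev$ are obtained by taking the backward image of $\fL_N$ along the projection onto $N$, and then applying $e^{\ii d_D\theta}$. Their homogenization is therefore
\begin{equation}\label{eq:product}
(\pr_{\widetilde N}^!\widetilde\fL_N)^{\ii\,d(e^t\theta)},
\end{equation}
where $\pr_{\widetilde N}$ forgets the coordinates on $\R^{2d+1}$ or $\R^{2d}$.

\section{Liouville classes}\label{sec:Liouville}

\subsection{Definition and functoriality}

\begin{definition}
Let $\fG$ be a complex Dirac structure on $(P,p)$. A \emph{Liouville cochain} is a section $\lambda\in\Gamma(\fG^*)$ with $d_\fG\lambda=-\varepsilon$. A \emph{Liouville class} is a Liouville cochain modulo the cochains $d_\fG f$, with $f$ a smooth complex function. The set of Liouville classes, which may be empty, is denoted by $\Li(\fG)$.
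\end{definition}

Let $c=[\lambda]\in\Li(\fG)$. If $f$ is transverse to $\fG$, pulling $\lambda$ back along $f^!\fG\to\fG$ gives a class $f^!c\in\Li(f^!\fG)$. If $F$ is a closed complex $2$-form, write $F=d\beta$ and put
\[
c^F=\big[(\lambda-\rho^*\beta)\circ e^{-F}\big]\in\Li(\fG^F).
\]
By the Poincar\'e lemma this does not depend on $\beta$. The definitions give
\begin{equation}\label{eq:rules}
(c^F)^{F'}=c^{F+F'},\qquad g^!f^!c=(f\circ g)^!c,\qquad f^!(c^F)=(f^!c)^{f^*F}.
\end{equation}
In particular $c\mapsto c^F$ is a bijection. We write $f^!(\fG,c)$ and $(\fG,c)^F$ for the two operations on pairs.

\subsection{The holomorphic Poisson case}

\begin{definition}\label{def:pair}
A \emph{homogeneous pair} on $\CC^m$ is a germ of homogeneous holomorphic Poisson structure \cite{VW2}. In other words it is a pair $(\Pi,H)$, where $\Pi$ is a holomorphic Poisson structure and $H$ is a holomorphic vector field with $\Lie_H\Pi=-\Pi$. Two pairs $(\Pi,H)$ and $(\Pi',H')$ are \emph{equivalent} if there are a biholomorphism $\psi$ and a holomorphic function $f$ such that
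\[
\psi^*\Pi'=\Pi,\qquad \psi^*H'=H+\Pi^\sharp df.
\]
\end{definition}

The next lemma is a variant of the fact that the Lie algebroid $\fG_\Pi$ computes holomorphic Poisson cohomology \cite{LSX}. A similar computation appears in \cite[Section 3]{Ba}.

\begin{lemma}\label{lem:Dolbeault}
Let $\Pi$ be a holomorphic Poisson structure on $\CC^m$, and let $q:P\to\CC^m$ be a smooth submersion.
\begin{enumerate}
\item If $(\Pi,H)$ is a homogeneous pair, then $\lambda_H(X,\eta)=\eta(H)$ is a Liouville cochain on $\fG_\Pi$. We denote its class by $c_H$.
\item Every class in $\Li(q^!\fG_\Pi)$ is of the form $q^!c_H$.
\item $q^!c_H=q^!c_{H'}$ if and only if $H'-H=\Pi^\sharp df$ for a holomorphic function $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $(z,y)$ on $P$, with $y$ real and $q(z,y)=z$. Put $\Pi^{jl}=\Pi(dz^j,dz^l)$ and $\partial_l=\partial/\partial z^l$. Let $a_\alpha$ run through the vector fields $\partial/\partial\bar z^j$ and $\partial/\partial y^i$, and put $b^j=(\Pi^{jl}\partial_l,dz^j)$. These sections form a frame of $\fG=q^!\fG_\Pi$, and
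\[
\blq a_\alpha,a_\beta\brq=\blq a_\alpha,b^j\brq=0,\quad \blq b^j,b^l\brq=(\partial_r\Pi^{jl})\,b^r,\quad
\varepsilon(a_\alpha,-)=0,\quad \varepsilon(b^j,b^l)=-\Pi^{jl}.
\]
Consider first a cochain $\lambda$ with $\lambda(a_\alpha)=0$ for all $\alpha$. Put $H^j=\lambda(b^j)$ and $H=H^j\partial_j$. Then $d_\fG\lambda(a_\alpha,a_\beta)=0$, and
\[
d_\fG\lambda(a_\alpha,b^j)=a_\alpha(H^j),\qquad
d_\fG\lambda(b^j,b^l)=\Pi^{jr}\partial_rH^l-\Pi^{lr}\partial_rH^j-H^r\partial_r\Pi^{jl}.
\]
The first expression vanishes exactly when the $H^j$ are holomorphic functions of $z$ alone. The second then equals $-(\Lie_H\Pi)^{jl}$. So $\lambda$ is a Liouville cochain if and only if $(\Pi,H)$ is a homogeneous pair, and in that case $\lambda$ is the pull-back of $\lambda_H$. Taking $q=\mathrm{id}$ gives (1).

Now let $\lambda$ be any Liouville cochain. Then $a_\alpha(\lambda(a_\beta))=a_\beta(\lambda(a_\alpha))$. By the Poincar\'e lemma in $y$, with $z$ as a parameter, we can subtract a cochain $d_\fG f$ and obtain $\lambda(\partial/\partial y^i)=0$. The form $\lambda(\partial/\partial\bar z^j)\,d\bar z^j$ is then independent of $y$ and $\bar\partial$-closed. By the Dolbeault lemma we can subtract a further $d_\fG f$, with $f$ independent of $y$, and obtain $\lambda(a_\alpha)=0$ for all $\alpha$. This gives (2).

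Finally, the pull-back of $\lambda_H-\lambda_{H'}$ equals $d_\fG f$ if and only if $a_\alpha(f)=0$ for all $\alpha$ and $H^j-H'^j=\Pi^{jl}\partial_lf$. This gives (3).
\end{proof}

\subsection{The generalized complex case}

Let $\fG$ be generalized complex. For a \emph{real} section $s$ of $\mathbb TP$, put
\[
\lambda_s=\bla s,-\bra|_\fG,\qquad \cD_s=\ad_s-\nu,\qquad\text{where }\nu(X,\eta)=(0,\eta).
\]
For $s=(\cE,0)$ this is the operator $\cD_\cE$ above. Both $\ad_s$ and $\nu$ are derivations of the bracket, hence so is $\cD_s$. Since $\fG\cap\overline\fG=0$, the map $s\mapsto\lambda_s$ is a bijection from $\Gamma(\mathbb TP)$ onto $\Gamma(\fG^*)$.

\begin{lemma}\label{lem:real}
\quad
\begin{enumerate}
\item $\lambda_s$ is a Liouville cochain if and only if $\cD_s$ preserves $\Gamma(\fG)$. In this case $\cD_s$ commutes with $\JJ$.
\item Two Liouville cochains $\lambda_{s_0},\lambda_{s_1}$ have the same class if and only if $s_1-s_0=df+\JJ\,dh$ for real functions $f,h$.
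\item Let $(\phi,B)$ be an isomorphism from $\fG$ to $\fG'$, and let $\lambda_{s'}$ be a Liouville cochain on $\fG'$. Then $U\cD_{s'}U^{-1}=\cD_s$ for a real section $s$ with $\rho(s)=\phi^*\rho(s')$ and $[\lambda_s]=(\phi^![\lambda_{s'}])^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\in\Gamma(\fG)$ we have
\[
\begin{aligned}
d_\fG\lambda_s(a,b)&=\rho(a)\bla s,b\bra-\rho(b)\bla s,a\bra-\bla s,\blq a,b\brq\bra\\
&=\bla\blq a,s\brq,b\bra-\rho(b)\bla s,a\bra=-\bla\blq s,a\brq,b\bra .
\end{aligned}
\]
Hence $\bla\cD_sa,b\bra=-(d_\fG\lambda_s+\varepsilon)(a,b)$. As $\fG$ is maximal isotropic, the equivalence in (1) follows. A real operator that preserves $\Gamma(\fG)$ also preserves $\Gamma(\overline\fG)$, so it commutes with $\JJ$.

Since $\JJ$ is skew-symmetric, $\lambda_{\JJ s}=-\ii\lambda_s$. Therefore $\lambda_{df+\JJ dh}=d_\fG(f-\ii h)$, which proves (2).

Statement (3) is clear when $B=0$, so assume that $\phi=\mathrm{id}$ and $B=d\beta$ with $\beta$ real. We have $e^B\ad_{s'}e^{-B}=\ad_{e^Bs'}$ and $e^B\nu e^{-B}=\nu+\ad_{(0,\beta)}$. So we can take $s=e^Bs'-(0,\beta)$, and then $\lambda_s\circ e^B=\lambda_{s'}-\rho^*\beta$.
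\end{proof}

Where $\rho(s)$ does not vanish, the class of $\lambda_s$ determines $\cD_s$ up to isomorphism. We prove this by Moser's path method.

\begin{proposition}\label{prop:Moser}
Let $\lambda_{s_0}$ and $\lambda_{s_1}$ be Liouville cochains with the same class, and assume that the vector fields $Z_0=\rho(s_0)$ and $Z_1=\rho(s_1)$ do not vanish at $p$. Then there is an automorphism of $(P,p,\fG)$ such that $U\cD_{s_1}U^{-1}=\cD_{s_0}$.
\end{proposition}

\begin{proof}
Adding $df$ to $s$ does not change $\cD_s$. By Lemma \ref{lem:real}(2) we may therefore assume that $s_1=s_0+\JJ\,dh$, with $h$ real and $h(p)=0$. Put
\[
s_\tau=s_0+\tau\JJ\,dh,\qquad Z_\tau=Z_0+\tau\pi^\sharp dh,\qquad \cD_\tau=\cD_{s_\tau}.
\]
Every $\lambda_{s_\tau}$ is a Liouville cochain, so $\cD_\tau$ commutes with $\JJ$.

Suppose first that $Z_\tau(p)\neq0$ for all $\tau\in[0,1]$. In a chart, let $\Sigma_\tau$ be the hyperplane through $p$ orthogonal to $Z_\tau(p)$. Integrating along $Z_\tau$, we solve
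\[
Z_\tau(f_\tau)-f_\tau=h,\qquad f_\tau|_{\Sigma_\tau}=0 .
\]
The solution is smooth in $\tau$. By compactness of $[0,1]$ it is defined on a neighborhood of $p$ that does not depend on $\tau$. At $p$, the differential $df_\tau$ vanishes both on $\Sigma_\tau$ and on $Z_\tau$, so it is zero.

Put $v_\tau=\JJ\,df_\tau$. This real section vanishes at $p$. Since $v_\tau+\ii\,df_\tau\in\Gamma(\fG)$ and $\ad_{df_\tau}=0$, the operator $\ad_{v_\tau}$ preserves $\Gamma(\fG)$. So the maps $U_\tau$ of Lemma \ref{lem:flow} are automorphisms of $(P,p,\fG)$. Moreover
\[
\cD_\tau v_\tau=\JJ\,\cD_\tau(df_\tau)=\JJ\,d\big(Z_\tau(f_\tau)-f_\tau\big)=\JJ\,dh.
\]
As $\cD_\tau$ is a derivation of the bracket, $[\cD_\tau,\ad_{v_\tau}]=\ad_{\JJ dh}=\frac{d}{d\tau}\cD_\tau$. Hence
\[
\frac{d}{d\tau}\big(U_\tau\cD_\tau U_\tau^{-1}\big)=U_\tau\Big(\frac{d}{d\tau}\cD_\tau-[\cD_\tau,\ad_{v_\tau}]\Big)U_\tau^{-1}=0,
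\]
and $U=U_1$ has the required property.

Suppose now that $Z_\tau(p)=0$ for some $\tau$. Then $Z_0(p)$ and $Z_1(p)$ span the same line, and this line lies in $\im\pi_p^\sharp$. The latter space is even dimensional, so there is a real function $h'$ such that $(\pi^\sharp dh')(p)$ is not on the line. The first case then applies to the pair $s_0,\ s_0+\JJ\,dh'$ and to the pair $s_0+\JJ\,dh',\ s_1$. Composing the two automorphisms completes the proof.
\end{proof}

\section{The transverse holomorphic structure}\label{sec:transverse}

\subsection{Holomorphic charts and their uniqueness}

\begin{definition}
Let $\fG$ be a complex Dirac structure on $(P,p)$, and let $c\in\Li(\fG)$. A \emph{holomorphic chart} for $(\fG,c)$ consists of a smooth submersion $q:P\to\CC^m$, a closed complex $2$-form $F$, and a homogeneous pair $(\Pi,H)$ with $\Pi(0)=0$, such that
\[
(\fG,c)=\big(q^!(\fG_\Pi,c_H)\big)^F.
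\]
\end{definition}

If $\fG$ is generalized complex, holomorphic charts exist by Theorem \ref{thm:Bailey} and Lemma \ref{lem:Dolbeault}(2). In that case the uniqueness of $\Pi$ is the main result of \cite{BG1}. We need to control $H$ as well.

\begin{theorem}\label{thm:unique}
The homogeneous pairs of any two holomorphic charts for $(\fG,c)$ are equivalent.
\end{theorem}

\begin{proof}
Let the charts be $(q,F,\Pi,H)$ and $(q',F',\Pi',H')$. The proof has four steps.

\emph{Step 1: restriction to a transversal.} Both $\ker d_pq$ and $\ker d_pq'$ are equal to $\rho(\fG_p)\cap T_pP$. So both charts take values in the same $\CC^m$. Let $j$ be a smooth section of $q$. Then $\kappa=q'\circ j$ is a diffeomorphism of $(\CC^m,0)$. Taking backward images along $j$, we get from \eqref{eq:rules} that
\begin{equation}\label{eq:kappa}
\kappa^!(\fG_{\Pi'},c_{H'})=(\fG_\Pi,c_H)^G,\qquad\text{where }G=j^*(F-F').
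\end{equation}
At the origin, the form $\varepsilon$ of the left hand side vanishes, because $\Pi'(0)=0$. The form $\varepsilon$ of the right hand side is the restriction of $G$ to $T_0^{0,1}$. Thus
\begin{equation}\label{eq:02}
G^{0,2}=0\quad\text{at the origin}.
\end{equation}

\emph{Step 2: a realization.} We use the spray construction of \cite{CM,FM}. Let $S=\CC^m\times\CC^m$, with coordinates $(z,\xi)$. Put
\[
\bs(z,\xi)=z,\qquad o(z)=(z,0),\qquad V=\xi_j\,\Pi^{jl}(z)\frac{\partial}{\partial z^l}.
\]
Then $v=(V+\overline V,\xi_jdz^j)$ is a section of $\bs^!\fG_\Pi$. Let $\phi_\tau$ be the flow of $V+\overline V$. Lemma \ref{lem:flow} gives
\[
\bt^!\fG_\Pi=(\bs^!\fG_\Pi)^\Omega,\qquad\text{where }\ \bt=\bs\circ\phi_1,\quad \Omega=\int_0^1\phi_\tau^*(d\xi_j\wedge dz^j)\,d\tau .
\]
The vector field $V$ vanishes along $\xi=0$. Hence $\bs\circ o=\bt\circ o=\mathrm{id}$ and $o^*\Omega=0$. Since $\Pi(0)=0$, it vanishes to second order at the origin. Hence $d_0\phi_\tau=\mathrm{id}$, so that $d_0\bt=d_0\bs$, and $\Omega=d\xi_j\wedge dz^j$ at the origin.

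Put $\bt'=\kappa\circ\bt$ and $\Omega'=\Omega+\bt^*G$. We claim that
\begin{equation}\label{eq:bimodule}
\bt'^!(\fG_{\Pi'},c_{H'})=\big(\bs^!(\fG_\Pi,c_H)\big)^{\Omega'}.
\end{equation}
For the Dirac structures, \eqref{eq:kappa} gives $\bt'^!\fG_{\Pi'}=(\bt^!\fG_\Pi)^{\bt^*G}=(\bs^!\fG_\Pi)^{\Omega'}$. For the classes, apply Lemma \ref{lem:Dolbeault}(2) to the submersion $\bt'$. It gives $(\bs^!c_H)^{\Omega'}=\bt'^!c''$ for some $c''\in\Li(\fG_{\Pi'})$. Pulling back along $o$ and using \eqref{eq:kappa}, we find
\[
\kappa^!c''=(c_H)^G=\kappa^!c_{H'}.
\]
So $c''=c_{H'}$, and \eqref{eq:bimodule} is proved.

\emph{Step 3: a new complex structure on $S$.} As in \cite{BG2,BGZ}, we show that $\Omega'$ is holomorphic symplectic for a suitable complex structure. Consider
\[
K=(d\bs)^{-1}(T^{0,1}),\qquad K'=(d\bt')^{-1}(T^{0,1}).
\]
These are subbundles of $TS\otimes\CC$ of rank $3m$. We have $K\subset\bs^!\fG_\Pi$ and $K'\subset\bt'^!\fG_{\Pi'}$. By \eqref{eq:bimodule}, both $e^{\Omega'}K$ and $K'$ lie in $\bt'^!\fG_{\Pi'}$, which has rank $4m$. Their intersection is $K\cap K'\cap\ker\Omega'$. Therefore
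\begin{equation}\label{eq:lower}
\dim_\CC(K\cap K'\cap\ker\Omega')\geq2m\quad\text{at every point}.
\end{equation}
On the other hand, \eqref{eq:02} shows that
\begin{equation}\label{eq:origin}
\Omega'=(d\xi_j+\gamma_j)\wedge dz^j\quad\text{at the origin},
\end{equation}
where the $\gamma_j$ are linear combinations of the $dz^l$ and $d\bar z^l$. The covectors $dz^j$, $d\xi_j+\gamma_j$ and their conjugates form a basis. So, at the origin, $\ker\Omega'$ has dimension $2m$ and is complementary to its conjugate.

By semicontinuity, $\ker\Omega'$ has dimension at most $2m$ near the origin. Together with \eqref{eq:lower}, this shows that $\ker\Omega'$ is a smooth subbundle of rank $2m$ contained in $K\cap K'$. It is complementary to its conjugate near the origin, and it is involutive because $\Omega'$ is closed. By the Newlander--Nirenberg theorem it is the antiholomorphic tangent bundle of a complex structure on $S$. For this structure $\Omega'$ is a closed non-degenerate $(2,0)$-form, hence a holomorphic symplectic form. The inclusion $\ker\Omega'\subset K\cap K'$ says that $\bs$ and $\bt'$ are both holomorphic.

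\emph{Step 4: a holomorphic Lagrangian section.} By \eqref{eq:origin}, the complex subspace $\ker d_0\bs=\ker d_0\bt'$ is Lagrangian. By the holomorphic Darboux theorem, there is a complex Lagrangian submanifold through the origin that is transverse to it. This submanifold is the image of a holomorphic section $\ell$ of $\bs$, and $\psi=\bt'\circ\ell$ is a biholomorphism of $(\CC^m,0)$. Since $\ell^*\Omega'=0$, the backward image of \eqref{eq:bimodule} along $\ell$ is
\[
\psi^!(\fG_{\Pi'},c_{H'})=(\fG_\Pi,c_H).
\]
As $\psi$ is holomorphic, the left hand side is $(\fG_{\psi^*\Pi'},c_{\psi^*H'})$. So $\psi^*\Pi'=\Pi$. By Lemma \ref{lem:Dolbeault}(3), $\psi^*H'-H$ is a holomorphic Hamiltonian vector field.
\end{proof}

\subsection{A complete invariant}

Let $\fL$ be a generalized contact germ at $x_0\in M$, and let $p\in\widetilde M$ lie over $x_0$. By Lemmas \ref{lem:descent}(1) and \ref{lem:real}(1), the cochain $\lambda_\cE(X,\eta)=\eta(\cE)$ is a Liouville cochain on $\widetilde\fL$.

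\begin{definition}
The \emph{transverse holomorphic structure} of $\fL$ at $p$ is the homogeneous pair of a holomorphic chart for $(\widetilde\fL,[\lambda_\cE])$ at $p$. By Theorem \ref{thm:unique}, it is well defined up to equivalence.
\end{definition}

\begin{theorem}\label{thm:complete}
Let $\fL$ and $\fL'$ be generalized contact germs at $x_0\in M$ and $x_0'\in M'$, with $\dim M=\dim M'$. Let $p$ and $p'$ lie over $x_0$ and $x_0'$. There is an isomorphism from $\fL$ to $\fL'$ whose homogenization maps $p$ to $p'$ if and only if the transverse holomorphic structures at $p$ and $p'$ are equivalent.
\end{theorem}

\begin{proof}
Let $(\phi,B)$ be the homogenization of such an isomorphism. Then $\phi^*\cE'=\cE$ and $B=d\iota_\cE B$. Using the primitive $\beta=\iota_\cE B$, we find $[\lambda_\cE]=(\phi^![\lambda_{\cE'}])^B$. So $(\phi,B)$ turns a holomorphic chart at $p'$ into one at $p$ with the same homogeneous pair.

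Conversely, assume that the transverse structures are equivalent. By Theorem \ref{thm:Bailey} and Lemma \ref{lem:Dolbeault}(2), there are isomorphisms that identify $(\widetilde\fL,[\lambda_\cE])$ and $(\widetilde\fL',[\lambda_{\cE'}])$ with
\[
\big(\pr^!(\fG_\Pi,c_H)\big)^{\ii\Omega_{\mathit{can}}}\quad\text{and}\quad
\big(\pr^!(\fG_{\Pi'},c_{H'})\big)^{\ii\Omega_{\mathit{can}}}.
\]
The pairs $(\Pi,H)$ and $(\Pi',H')$ represent the transverse structures, so there is an equivalence $\psi$ between them. The symplectic factors then have the same dimension, and $\psi\times\mathrm{id}$ identifies the two products together with their classes. We obtain an isomorphism $(\phi,B)$ from $(\widetilde M,p,\widetilde\fL)$ to $(\widetilde M',p',\widetilde\fL')$ such that $[\lambda_\cE]=(\phi^![\lambda_{\cE'}])^B$.

By Lemma \ref{lem:real}(3), $U\cD_{\cE'}U^{-1}=\cD_s$, where $[\lambda_s]=[\lambda_\cE]$ and $\rho(s)=\phi^*\cE'$. Neither $\cE$ nor $\phi^*\cE'$ vanishes at $p$. After composing with the automorphism of Proposition \ref{prop:Moser}, we have $U\cD_{\cE'}U^{-1}=\cD_\cE$. Lemma \ref{lem:descent}(2) completes the proof.
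\end{proof}

Two more lemmas are needed. The first reads off the dimension of the leaf from the invariant, and the second computes the invariant of a model.

\begin{lemma}\label{lem:leaf}
Let $(\Pi,H)$, on $\CC^m$, be the transverse holomorphic structure at $p$, and put $2k=\dim M+1-2m$. Then $\rank\pi_p=2k$. The leaf through $x_0$ has dimension $2k-1$ if $H(0)=0$, and dimension $2k$ otherwise.
\end{lemma}

\begin{proof}
Let $q$ be the submersion of a holomorphic chart. By \eqref{eq:image}, $\im\pi_p^\sharp=\ker d_pq$, and this space has dimension $2k$. So the leaf has dimension $2k-1$ if $d_pq(\cE)=0$, and $2k$ otherwise. Let $\alpha$ be a covector of type $(1,0)$ at $0\in\CC^m$. Then $(0,q^*\alpha)$ lies in $\widetilde\fL_p$ and has zero anchor, so all representatives of a Liouville class take the same value on it. This gives $\alpha(d_pq(\cE))=\alpha(H(0))$. Hence $d_pq(\cE)=0$ if and only if $H(0)=0$.
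\end{proof}

\begin{lemma}\label{lem:model}
Let $(\Pi,H)$ be a homogeneous pair with $\Pi(0)=0$. Let $q:(\widetilde M,p)\to\CC^m$ be a submersion that relates $\cE$ to $H+\overline H$. Let $F$ be a closed complex $2$-form such that $\Lie_\cE F=F$ and $\operatorname{Im}F$ is non-degenerate on $\ker d_pq$. Then $(q^!\fG_\Pi)^F$ is the homogenization of a generalized contact germ $\fL$. For every $r\in\R^\times$, the transverse holomorphic structure of $\fL$ at $rp$ is $(r^{-1}\Pi,H)$.
\end{lemma}

\begin{proof}
The structure $(q^!\fG_\Pi)^F$ is generalized complex by Subsection \ref{subsec:gc}. Its elements have the form $(X,q^*\alpha+\iota_XF)$, with $(q_*X,\alpha)\in\fG_\Pi$. Put $\beta=\iota_\cE F$, so that $d\beta=F$. As $\alpha$ has type $(1,0)$,
\[
\lambda_\cE(X,q^*\alpha+\iota_XF)=\alpha(H)-\beta(X).
\]
So $\lambda_\cE$ is a Liouville cochain, with class $(q^!c_H)^F$. By Lemmas \ref{lem:real}(1) and \ref{lem:descent}(1), this proves the first claim, and it also proves the second for $r=1$. The map $R_r$ preserves $\cE$ and sends $p$ to $rp$. By \eqref{eq:scale}, $R_r^!\widetilde\fL=(q^!\fG_{r^{-1}\Pi})^{rF}$ near $p$. The same computation, with $r^{-1}\Pi$ and $rF$, gives the general case.
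\end{proof}

\section{Classification theorems}\label{sec:normal}

In each model below, $p_0$ denotes the point $t=0$ of the homogenization over the origin.

\subsection{Classification around a contact point}

\begin{remark}\label{rem:contactmodel}
Let $(\Pi,H)$ be a homogeneous pair on $\CC^n$, and put $Z=H+\overline H$. Then $\fG_\Pi$ and $(Z,0)$ form a homogeneous generalized complex structure in the sense of \cite{SV}. Its Dirac-Jacobi structure on the trivial line bundle is
\[
\fL_{(\Pi,H)}=\big\langle(\mathbf 1-Z,0),\ (X,\eta+\eta(Z)\,\fj):(X,\eta)\in\fG_\Pi\big\rangle .
\]
Let $\phi_t$ be the flow of $Z$, and put $q(z,t)=\phi_t(z)$. The submersion $q$ relates $\partial_t$ to $Z$, and $\partial_t-Z$ spans $\ker dq$. We have $q^*\alpha=\phi_t^*\alpha+(\phi_t^*\alpha)(Z)\,dt$ and $\phi_t^*\Pi=e^{-t}\Pi$. Comparing with \eqref{eq:dict} gives
\begin{equation}\label{eq:qmodel}
\widetilde\fL_{(\Pi,H)}=q^!\fG_\Pi .
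\end{equation}
\end{remark}

\begin{theorem}\label{thm:A}
Let $\fL$ be a generalized contact structure on $L\to M$, with $\dim M=2n+2d+1$, and let $x_0$ lie in a $(2d+1)$-dimensional characteristic leaf. Then the germ of $\fL$ at $x_0$ is isomorphic to the germ at the origin of
\begin{equation}\label{eq:modelA}
\fL_{(\Pi,H)}\times^!\Lodd\quad\text{on }\CC^n\times\R^{2d+1},
\end{equation}
for a homogeneous pair $(\Pi,H)$ with $\Pi(0)=0$ and $H(0)=0$. Every such pair occurs. Two such pairs give isomorphic germs if and only if they are equivalent in the sense of Definition \ref{def:pair}.
\end{theorem}

\begin{proof}
Take any homogeneous pair with $\Pi(0)=0$ and $H(0)=0$. By \eqref{eq:product} and \eqref{eq:qmodel}, the homogenization of \eqref{eq:modelA} is $(q^!\fG_\Pi)^F$, where
\[
q(z,x,y,u,t)=\phi_t(z),\qquad F=\ii\,d\big(e^t(du-y_jdx^j)\big).
\]
The kernel of $d_{p_0}q$ is spanned by the directions $x,y,u,t$, and $\operatorname{Im}F$ is non-degenerate on it. By Lemma \ref{lem:model}, \eqref{eq:modelA} is a generalized contact germ with transverse structure $(r^{-1}\Pi,H)$ at $rp_0$. By Lemma \ref{lem:leaf}, its leaf through the origin has dimension $2d+1$. So every such pair occurs.

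Now let $(\Pi,H)$ be the transverse structure of $\fL$ at a point over $x_0$. By Lemma \ref{lem:leaf}, $H(0)=0$, $k=d+1$ and $m=n$. By Theorem \ref{thm:complete}, $\fL$ is isomorphic to \eqref{eq:modelA}.

An isomorphism between two models sends $p_0$ to $rp_0$ for some $r\in\R^\times$. By Theorem \ref{thm:complete}, the models of $(\Pi,H)$ and $(\Pi',H')$ are therefore isomorphic if and only if $(\Pi,H)$ is equivalent to $(r^{-1}\Pi',H')$ for some $r\in\R^\times$. Choose $\tau\in\CC$ with $e^\tau=r$. Since $H'(0)=0$, the flow of $H'$ at the complex time $\tau$ is a biholomorphism of $(\CC^n,0)$. It pulls $(\Pi',H')$ back to $(r^{-1}\Pi',H')$. So the factor $r$ can be dropped.
\end{proof}

\begin{example}\label{ex:Ha}
The Hamiltonian ambiguity in $H$ cannot be removed. On $\CC^2$ let
\[
\Pi=z_1\,\partial_{z_1}\wedge\partial_{z_2},\qquad H_a=az_1\partial_{z_1}+z_2\partial_{z_2},\qquad a\in\CC .
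\]
The vector fields $H_a$ are pairwise non-conjugate, because their linear parts have different traces. But $H_a=H_0-a\,\Pi^\sharp dz_2$, so the pairs $(\Pi,H_a)$ all give isomorphic generalized contact germs. Compare the transverse structures of real Jacobi manifolds in \cite{DLM}.
\end{example}

\subsection{Classification around an lcs point}

\begin{remark}\label{rem:lcsmodel}
A \emph{holomorphic Jacobi pair} on $\CC^n$ consists of a holomorphic bivector $\Lambda$ and a holomorphic vector field $E$ such that
\[
\{f,g\}=\Lambda(df,dg)+E(f)g-fE(g)
\]
is a Lie bracket on holomorphic functions. On $\CC^n\times\CC$, with coordinates $(z,w)$, put
\[
\Pi_{\Lambda,E}=e^{-w}(\Lambda+E\wedge\partial_w),\quad\text{so that}\quad
\Pi_{\Lambda,E}\big(d(e^wf),d(e^wg)\big)=e^w\{f,g\}.
\]
This is the Poissonization. It is a bijection from Jacobi pairs onto homogeneous pairs of the form $(\Pi,\partial_w)$ \cite{DLM,VW2}. Write $w=t+\ii u$. Then $\fG_{\Pi_{\Lambda,E}}$ is the homogenization of a generalized contact structure $\fL^{\mathit{Jac}}_{(\Lambda,E)}$ on the trivial line bundle over $\R\times\CC^n$, with coordinates $(u,z)$. If $\square=\frac12(\mathbf 1-\ii\partial_u)$, this structure is spanned by
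\[
(\partial_{\bar z^j},0),\qquad(\overline\square,0),\qquad
\big(\Lambda^\sharp dz^j+E(z^j)\,\square,\ e^{\ii u}dz^j\big),\qquad\big(-E,\ e^{\ii u}(\fj+\ii\,du)\big).
\]
Up to conjugation and a constant factor, it is the local form of the structure constructed in \cite{VW2}. The coordinate $u$ runs along the fibers of the circle bundle.
\end{remark}

\begin{theorem}\label{thm:B}
Let $\fL$ be a generalized contact structure on $L\to M$, with $\dim M=2n+2d+1$, and let $x_0$ lie in a $2d$-dimensional characteristic leaf. Then the germ of $\fL$ at $x_0$ is isomorphic to the germ at the origin of
\begin{equation}\label{eq:modelB}
\fL^{\mathit{Jac}}_{(\Lambda,E)}\times^!\Lev\quad\text{on }(\R\times\CC^n)\times\R^{2d},
\end{equation}
for a holomorphic Jacobi pair with $\Lambda(0)=0$ and $E(0)=0$. Every such pair occurs. Two such pairs give isomorphic germs if and only if there are a biholomorphism $\psi$ of $(\CC^n,0)$ and a holomorphic function $a$, with $a(0)\in\R^\times$, such that
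\begin{equation}\label{eq:conformal}
\{a\,\psi^*f,\ a\,\psi^*g\}=a\,\psi^*\{f,g\}'\quad\text{for all holomorphic }f,g.
\end{equation}
\end{theorem}

\begin{proof}
Take any Jacobi pair vanishing at $0$, and put $\Pi=\Pi_{\Lambda,E}$. By \eqref{eq:product}, the homogenization of \eqref{eq:modelB} is $(q^!\fG_\Pi)^F$, where
\[
q(u,z,x,y,t)=(z,t+\ii u),\qquad F=-\ii\,d(e^ty_jdx^j).
\]
The kernel of $d_{p_0}q$ is spanned by the directions $x,y$, and $\operatorname{Im}F$ is non-degenerate on it. By Lemmas \ref{lem:model} and \ref{lem:leaf}, \eqref{eq:modelB} is a generalized contact germ with a $2d$-dimensional leaf through the origin. Its transverse structure at $rp_0$ is $(r^{-1}\Pi,\partial_w)$.

Now let $(\Pi,H)$ be the transverse structure of $\fL$ at a point over $x_0$. By Lemma \ref{lem:leaf}, $H(0)\neq0$, $k=d$ and $m=n+1$. Choose holomorphic coordinates $(z,w)$ in which $H=\partial_w$. Then $\Pi=\Pi_{\Lambda,E}$ for a Jacobi pair vanishing at $0$. By Theorem \ref{thm:complete}, $\fL$ is isomorphic to \eqref{eq:modelB}.

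Before comparing two models, we show that the Hamiltonian ambiguity disappears when $\Pi(0)=0$ and $H(0)\neq0$. Let $h$ be holomorphic, and put $H_\tau=H+\tau\,\Pi^\sharp dh$ for $\tau\in[0,1]$. Since $H_\tau(0)=H(0)\neq0$, there is a smooth family of holomorphic functions $f_\tau$ with $H_\tau(f_\tau)-f_\tau=h$. From $\Lie_{H_\tau}\Pi=-\Pi$ we get $[H_\tau,\Pi^\sharp df_\tau]=\Pi^\sharp dh$. The flow $\chi_\tau$ of $\Pi^\sharp df_\tau$ consists of biholomorphisms that fix $0$ and preserve $\Pi$. It satisfies
\[
\frac{d}{d\tau}\chi_\tau^*H_\tau=\chi_\tau^*\big(\Pi^\sharp dh+[\Pi^\sharp df_\tau,H_\tau]\big)=0 .
\]
So $\chi_1^*(H+\Pi^\sharp dh)=H$.

By this observation and Theorem \ref{thm:complete}, two models are isomorphic if and only if there are $r\in\R^\times$ and a biholomorphism $\Psi$ of $(\CC^{n+1},0)$ such that
\[
\Psi^*\partial_w=\partial_w,\qquad \Psi^*\Pi_{\Lambda',E'}=r\,\Pi_{\Lambda,E}.
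\]
The first equation means that $\Psi(z,w)=(\psi(z),w+\gamma(z))$, with $\gamma(0)=0$. The differentials of the functions $e^wf(z)$ span the holomorphic cotangent spaces, so the second equation means that
\[
e^\gamma\,\psi^*\{f,g\}'=r\,\{e^\gamma\psi^*f,\ e^\gamma\psi^*g\}\quad\text{for all }f,g .
\]
This is \eqref{eq:conformal} with $a=re^\gamma$. Every holomorphic $a$ with $a(0)\in\R^\times$ has this form.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The two parities and the singular locus}

\begin{theorem}\label{thm:C}
Let $\fL$ be a generalized contact structure on $L\to M$, where $M$ is a connected manifold of dimension $2n+1$. Exactly one of the following holds.
\begin{enumerate}
\item All leaves have dimension $0$ or $3$ modulo $4$. Every germ of $\fL$ is isomorphic to $\fL^{\mathit{Jac}}_{(\Lambda,E)}$ on $\R\times\CC^n$, for some holomorphic Jacobi pair.
\item All leaves have dimension $1$ or $2$ modulo $4$. Every germ of $\fL$ is isomorphic to $\fL_{(\widehat\Pi,\widehat H)}\times^!\Lodd$ on $\CC^n\times\R$, for some homogeneous pair.
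\end{enumerate}
Here the holomorphic data need not vanish at the origin. No germ has both forms.
\end{theorem}

\begin{proof}
For $x\in M$, let $2k(x)$ be the rank of $\pi$ over $x$. By \eqref{eq:image}, this rank is locally constant modulo $4$. So the parity of $k$ is constant on $M$. By Lemma \ref{lem:leaf}, the leaves have the dimensions in (1) if $k$ is even, and those in (2) if $k$ is odd.

Fix $x_0$, and let $(\Pi,H)$, on $\CC^m$, be a transverse structure over $x_0$. Write $k=k(x_0)$ as $2l$ or $2l+1$, and note that $m+k=n+1$. On $\CC^{2l}$, with coordinates $(\zeta^j,\xi_j)$, put
\[
\Omega=d\xi_j\wedge d\zeta^j,\qquad H_1=\sum_j(1+\xi_j)\,\partial_{\xi_j},
\]
so that $\Lie_{H_1}\Omega=\Omega$. Let $\Pi_1^\sharp$ be the inverse of $X\mapsto\iota_X\Omega$ on $T^{1,0}$. Then $(\widehat\Pi,\widehat H)=(\Pi+\Pi_1,H+H_1)$ is a homogeneous pair on $\CC^m\times\CC^{2l}$, and
\[
\fG_{\widehat\Pi}=(\pr^!\fG_\Pi)^\Omega,
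\]
where $\pr$ is the projection onto $\CC^m$.

Suppose that $k=2l$. Then $\widehat H(0)\neq0$. This is clear for $l>0$, and follows from Lemma \ref{lem:leaf} for $l=0$. So, in suitable holomorphic coordinates, $(\widehat\Pi,\widehat H)=(\Pi_{\Lambda,E},\partial_w)$. Apply Lemma \ref{lem:model} with $q=\pr$ and $F=\Omega$. It shows that $\fL^{\mathit{Jac}}_{(\Lambda,E)}$ has transverse structure $(\Pi,H)$.

Suppose that $k=2l+1$. Let $\widehat q$ be the map of Remark \ref{rem:contactmodel} for $(\widehat\Pi,\widehat H)$. In the coordinates $(\widehat q,u,t)$, the homogenization of $\fL_{(\widehat\Pi,\widehat H)}\times^!\Lodd$ is the product of $\fG_{\widehat\Pi}$ and the plane with symplectic form $d(e^tdu)$. Apply Lemma \ref{lem:model} with $q=\pr\circ\,\widehat q$ and $F=\widehat q^{\,*}\Omega+\ii\,d(e^tdu)$. It shows that the transverse structure is again $(\Pi,H)$.

In both cases Theorem \ref{thm:complete} gives the required isomorphism. Finally, the real Poisson structure of any $\fG_{\widehat\Pi}$ has rank divisible by $4$. So $k$ is even for all models in (1), and odd for all models in (2).
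\end{proof}

\begin{corollary}\label{cor:singular}
In the coordinates of Theorem \ref{thm:A} or \ref{thm:B}, the set of points whose leaf has at most a given dimension is the product of a complex analytic subset of $\CC^n$ and $\R^{2d+1}$. If $M$ is connected, the regular points are exactly the points in leaves of maximal dimension, and they form an open, dense and connected set.
\end{corollary}

\begin{proof}
In both models the homogenization is $(q^!\fG_\Pi)^F$, and $q$ relates $\cE$ to $H+\overline H$. Consider a point whose image under $q$ is a point where $\Pi$ has rank $2r$. By \eqref{eq:image}, the corresponding leaf has dimension $2k+4r-1$ if $H\in\im\Pi^\sharp$ there, and $2k+4r$ otherwise. So each non-empty set in the statement is defined, for some $r\geq0$, by one of the systems
\[
\Pi^{\wedge(r+1)}=0,\qquad\text{or}\qquad \Pi^{\wedge(r+1)}=0,\quad H\wedge\Pi^{\wedge r}=0 .
\]
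In the contact model $q=z$ on $t=0$. In the lcs model these conditions do not depend on $w$. This proves the first claim.

Thus, in a small product neighborhood of any point, the leaf dimension is maximal on the complement of a proper analytic subset times $\R^{2d+1}$. This complement is open, dense and connected, and it consists exactly of the regular points. The local maximum is the same on overlapping neighborhoods, and the second claim follows.
\end{proof}

The proof also shows that $x_0$ is regular exactly when $\Pi=0$ and $H=0$ in Theorem \ref{thm:A}, or $\Lambda=0$ and $E=0$ in Theorem \ref{thm:B}. These are the normal forms of \cite[Section 5]{SV}.

\subsection{The three-dimensional case}

\begin{theorem}\label{thm:D}
Every generalized contact germ over a three-dimensional manifold is isomorphic to exactly one of the following. The leaf through the origin has dimension $3$, $2$, $1$ and $0$, respectively.
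\begin{enumerate}
\item The standard contact structure $\Lodd$ on $\R^3$.
\item The product $\fL^{\mathit{Jac}}_{(0,0)}\times^!\Lev$ on $\R\times\R^2$.
\item The product $\fL_{(0,H)}\times^!\Lodd$ on $\CC\times\R$, where $H$ is one of
\[
0,\qquad \mu z\,\partial_z\quad(\mu\in\CC^\times),\qquad \frac{z^{r+1}}{1+\mu z^r}\,\partial_z\quad(r\geq1,\ \mu\in\CC).
\]
\item The structure $\fL^{\mathit{Jac}}_{(0,E)}$ on $\R\times\CC$, where $E$ is one of
\[
0,\qquad e^{\ii\vartheta}z\,\partial_z\quad(0\leq\vartheta<\pi),\qquad z^r\partial_z\quad(r\geq2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorems \ref{thm:A} and \ref{thm:B} with $n+d=1$. The case $n=0$ gives (1) and (2). When $n=1$, all holomorphic bivectors vanish.

At a contact point, the invariant is then a holomorphic vector field on $(\CC,0)$ that vanishes at $0$, up to biholomorphisms. The classical normal forms for such vector fields are those in (3), see \cite[Chapter I]{IY}. The non-zero ones are distinguished by the order of vanishing and by the residue of the dual meromorphic $1$-form.

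At an lcs point, we have $\Lambda=0$, so $\{af,ag\}=a^2\{f,g\}$. Equation \eqref{eq:conformal} becomes $\psi^*E'=aE$. So the order of vanishing $r$ of $E\neq0$ is an invariant, and a suitable $a$ reduces $E$ to $cz^r\partial_z$ with $c\in\CC^\times$. If $r\geq2$, rescaling $z$ gives $c=1$. If $r=1$, the eigenvalue $c$ is unchanged by $\psi$ and is multiplied by $a(0)$. So the remaining invariant is the class of $c$ in $\CC^\times/\R^\times$.
\end{proof}

\begin{remark}
As generalized complex germs, the homogenizations of the structures in (2) and (3) are all isomorphic to the product of $\CC$ and a symplectic plane. So the classification in \cite{Ba,BG1} does not distinguish them.

The reality condition in Theorem \ref{thm:B} is visible in (4). The germ of $\fL^{\mathit{Jac}}_{(0,z\partial_z)}$ at the point $(u,0)$ has invariant $e^{-\ii u}z\partial_z$. Its isomorphism class therefore varies along the curve $z=0$.
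\end{remark}

\appendix

\section{A transversal that is not holomorphic}\label{app}

In the terminology of \cite[Section 2.2]{SV}, a generalized complex structure $\fG$ on $N$ is \emph{homogeneous} with respect to a real section $\mathbb Z=(Z,\zeta)$ of $\mathbb TN$ if $\Gamma(\fG)$ is preserved by
\[
\cD_{(Z,-\zeta)}(X,\eta)=([Z,X],\ \Lie_Z\eta-\eta+\iota_Xd\zeta).
\]
The associated Dirac-Jacobi structure is
\[
\fL_{(\JJ,\mathbb Z)}=\big\langle(\mathbf 1-Z,\ \zeta+\zeta(Z)\,\fj),\ \big(X,\ \eta+(\eta(Z)-\zeta(X))\,\fj\big):(X,\eta)\in\fG\big\rangle,
\]
and its intersection with its conjugate is spanned by the first generator. These structures are the transverse factors in Theorem (A) of \cite{SV}, which holds for every small transversal.

It is asked in \cite[Section 2.2]{SV} whether there is always a closed $2$-form $B$ such that $\fG^B$ is homogeneous with respect to $(Z,0)$. Conjugating the operator above by $e^B$ replaces $d\zeta$ with $d\zeta+B-\Lie_ZB$. So the answer is positive near any point where $Z\neq0$: solve $\Lie_Z\beta-\beta=\zeta$ and take $B=d\beta$. At a zero of $Z$, a resonance can obstruct this.

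\begin{proposition*}
On $N=\CC^2$, let $\Pi=z_1\partial_{z_1}\wedge\partial_{z_2}$ and $H=\frac12z_1\partial_{z_1}+z_2\partial_{z_2}$. Put
\[
Z=H+\overline H+2\ii|z_1|^2(\partial_{z_2}-\partial_{\bar z_2}),\qquad \zeta=\ii(z_1d\bar z_1-\bar z_1dz_1).
\]
Then $\fG_\Pi$ is homogeneous with respect to $\mathbb Z=(Z,\zeta)$, and the following hold for germs at the origin.
\begin{enumerate}
\item There is no real closed $2$-form $B$ such that $\fG_\Pi^B$ is homogeneous with respect to $(Z,0)$.
\item $\fL_{(\JJ,\mathbb Z)}$ is not isomorphic to $\fL_{(\Pi',H')}$ for any homogeneous pair $(\Pi',H')$.
\item $\fL_{(\JJ,\mathbb Z)}$ is the structure induced on a transversal to a contact leaf of a generalized contact bundle over $\CC^2\times\R$.
\end{enumerate}
\end{proposition*}

\begin{proof}
For $\alpha$ of type $(1,0)$ we have $\JJ(0,\alpha)=(2\ii\,\Pi^\sharp\alpha,\ii\alpha)$. Hence
\[
(Z,-\zeta)=(H+\overline H,0)+\JJ\,d|z_1|^2 .
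\]
Homogeneity follows from Lemmas \ref{lem:Dolbeault}(1) and \ref{lem:real}.

The vector field $Z$ vanishes at the origin, and its linear part has eigenvalue $\frac12$ on $\partial_{z_1}$ and on $\partial_{\bar z_1}$. So, for every $2$-form $B$, the form $B-\Lie_ZB$ vanishes on $(\partial_{z_1},\partial_{\bar z_1})$ at the origin. Since $d\zeta=2\ii\,dz_1\wedge d\bar z_1$, we conclude that
\begin{equation}\label{eq:obstruction}
d\zeta+B-\Lie_ZB\neq0\quad\text{at the origin, for every $2$-form $B$}.
\end{equation}

(1) Suppose that such a $B$ exists, and put $C=d\zeta+B-\Lie_ZB$. Both $\cD_{(Z,0)}$ and $e^B\cD_{(Z,-\zeta)}e^{-B}$ preserve $\Gamma(\fG_\Pi^B)$. Hence so does their difference $(X,\eta)\mapsto(0,\iota_XC)$. Where $z_1\neq0$ the anchor of $\fG_\Pi^B$ is bijective, so $C=0$ there. By continuity $C=0$ at the origin, contradicting \eqref{eq:obstruction}.

(2) The intersection of $\fL_{(\Pi',H')}$ with its conjugate lies in the complexified gauge algebroid, and line bundle isomorphisms preserve this property. An isomorphism would thus provide a real closed Atiyah $2$-form $B$ with
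\[
\zeta+\zeta(Z)\,\fj+\iota_{\mathbf 1-Z}B=0 .
\]
We have $B=d_D\beta=d\beta-\beta\wedge\fj$, where $\beta=\iota_{\mathbf 1}B$ is an ordinary $1$-form. The equation then gives $\zeta+\beta-\iota_Zd\beta=0$. Applying $d$ contradicts \eqref{eq:obstruction} for the $2$-form $d\beta$.

(3) Consider $\fL_{(\JJ,\mathbb Z)}\times^!\Lodd$ on $\CC^2\times\R$. At $p_0$, the anchor of its homogenization has image $T^{0,1}\oplus\langle\partial_t,\partial_u\rangle$, and $\varepsilon(\partial_t,\partial_u)=\ii$. By the criterion in Subsection \ref{subsec:gc}, the product is a generalized contact germ. Its leaf through the origin is one-dimensional and tangent to $\partial_u$. So $\{u=0\}$ is a transversal. The form $d_D(du)$ pulls back to zero on it, and the backward image is $\fL_{(\JJ,\mathbb Z)}$.
\end{proof}

\end{document}
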